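# On Non-coherent MIMO Channels below the Critical Rate: The Exact Reliability Function

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the Rayleigh block fading channel with $t$ transmit antennas, $r$ receive antennas and coherence length $l$, when neither terminal knows the fading. Its reliability function has been known only above the critical rate. We determine it exactly, at finite bandwidth and finite signal-to-noise ratio (SNR), down to a vanishing fraction of that rate. The result holds for every coherence length if the SNR is low enough, and for every SNR if the coherence length is large enough. Throughout this range no code beats the random coding exponent. For fixed $l$ the range starts at a rate of order $\mathsf{SNR}^2\log(1/\mathsf{SNR})$, which is best possible up to the logarithm.

We then evaluate the exponent. Long coherence blocks give diversity order $rt$ at every SNR, as Ray, Médard and Zheng conjectured. For short blocks, the distance to the infinite bandwidth exponent is $\mathsf{SNR}^{1+\alpha+o(1)}$, where $\alpha$ equals one at low rates and tends to zero near capacity.

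# 1 Introduction

Capacity tells a designer which rates are possible. The reliability function tells how quickly the error probability of the best code falls with its length, and hence how much time and bandwidth a given reliability costs. We study this function for fading channels whose coefficients are unknown to the receiver.

For a general memoryless channel, the random coding and sphere packing exponents agree above a critical rate [2, 3, 4, 6]. Below that rate they separate, and exact results are rare. Barg and McGregor [8] proved that random coding remains optimal on an interval of lower rates, for a range of binary symmetric and Gaussian channels. Further results for these two channels are due to Burnashev [9] and to Ben-Haim and Litsyn [10]. These arguments use linear programming bounds on distance distributions in Hamming space or on the sphere.

For fading channels, more is known when bandwidth is unlimited. Kennedy [11] computed the exponent of orthogonal signals. Gallager [13] found the reliability per unit energy of binary-input channels at all rates, and examined how this limit is approached. Random coding exponents at finite bandwidth were studied by Richters [12], and by Abou-Faycal and Hochwald [18] for the multiple antenna model of Marzetta and Hochwald [17]. Verdú [16] and Zheng, Tse and Médard [21] showed that non-coherent capacity approaches its wideband limit slowly. Wu and Srikant [14, 15] studied error exponents at low SNR.

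Our starting point is the paper of Ray, Médard and Zheng [1], who asked how coherence length, antennas and SNR together govern the error probability. They estimated the random coding exponent of one signaling scheme, under a conjecture about worst case noise. They also conjectured that $rt$ is the diversity order at any SNR. Their analysis does not bound the error probability of arbitrary codes from below.

In this paper we prove such a converse, and it is exact. Theorem 1 shows that the reliability function equals the random coding exponent above a threshold far below the critical rate. To our knowledge, no exact result below the critical rate was previously available for a non-coherent fading channel of finite bandwidth. Theorems 2 and 3 evaluate the exponent for long and for short coherence blocks. Below the threshold we determine the reliability function only within an additive error of twice the threshold.

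The converse uses positive definiteness, as do Delsarte's method [19] and [8], but it needs no distance distribution. We project the square roots of the codeword likelihoods onto functions of few blocks, using the Hoeffding–Efron–Stein decomposition [20]. This removes most of the overlap of a codeword with itself and preserves a lower bound on the total overlap. A contour integral converts the remaining overlap into pairwise error probabilities. The straight line argument of Shannon, Gallager and Berlekamp [3] then carries the result to all higher rates.

Logarithms are natural, $\dagger$ is the conjugate transpose, and $\|\cdot\|$ is the Frobenius norm. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $t$ and $r$ and may change from line to line.

Section 2 gives the model. Section 3 determines the reliability function, Section 4 evaluates it, and Section 5 concludes. Supporting proofs are in the appendices.

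# 2 Model

In one coherence block,
$$\mathbf Y=\mathbf HX+\mathbf W,\qquad X\in\mathbb C^{t\times l},$$
where $\mathbf H\in\mathbb C^{r\times t}$ and $\mathbf W\in\mathbb C^{r\times l}$ have independent $\mathcal{CN}(0,1)$ entries. Different blocks are independent. The output law $Q_X$ depends only on $X^\dagger X$, so we may assume $t\le l$.

Put $\mathcal E=l\,\mathsf{SNR}$. A code of rate $R$ occupies $N$ blocks and has at least $e^{NR}$ codewords, each of energy at most $N\mathcal E$. Rates and exponents are thus measured per block. If $P_{\mathsf{error}}(N,R)$ is the smallest average error probability, the reliability function is
$$E(R)\triangleq\limsup_{N\to\infty}-\frac1N\log P_{\mathsf{error}}(N,R).$$

Call an input law $P$ *admissible* if it has finite support and $\mathbb E_P\|X\|^2\le\mathcal E$. The random coding exponent is
$$E_r(R)\triangleq\sup_{0\le\rho\le1}\{E_0(\rho)-\rho R\},\qquad E_0(\rho)\triangleq\sup_P\inf_V\{D(V\|Q|P)+\rho I(P,V)\},\tag{1}$$
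where $P$ is admissible and $V$ ranges over test channels. The constant composition coding theorem [5], [6, Section 2.4] states that $\liminf_N-\frac1N\log P_{\mathsf{error}}(N,R)\ge E_r(R)$.

Write $\langle f\rangle$ for the mean of $f(\mathbf Y)$ when nothing is transmitted. Let $S=I-(I+X^\dagger X)^{-1}$. The likelihood ratio against noise is
$$L_X=\det(I-S)^r\exp\operatorname{tr}(YSY^\dagger).$$
If the complex numbers $s_j$ have nonnegative real parts summing to at most one, Gaussian integration gives
$$\Big\langle\prod_jL_{X_j}^{s_j}\Big\rangle=\det\Big(I-\sum_js_jS_j\Big)^{-r}\prod_j\det(I-S_j)^{rs_j}.\tag{2}$$
Put $b_s(X)=\langle L_X^s\rangle$ and $b=b_{1/2}$.

We use the Augustin center theorem [7, Theorem 1] in the following form. For $\rho>0$ and $s=1/(1+\rho)$,
$$E_0(\rho)=\min_g\sup_P\mathbb E_PD_g(X),\qquad D_g(X)\triangleq-(1+\rho)\log\langle L_X^sg\rangle,\tag{3}$$
where $g\ge0$ and $\langle g^{1+1/\rho}\rangle\le1$. By convexity, the minimizer can be taken invariant under $Y\mapsto YU$ for unitary $U$.

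Let $A_j$ be the eigenvalues of $X^\dagger X$. For $g=1$, the function $D_g(X)$ equals $e_\rho(X)\triangleq\sum_je_\rho(A_j)$, where
$$e_\rho(A)\triangleq r\Big[(1+\rho)\log\Big(1+\frac{\rho A}{1+\rho}\Big)-\rho\log(1+A)\Big].$$
This function increases in $\rho$ and in $A$. It is convex for $A<\sqrt{1+1/\rho}$ and concave afterwards. Hence $e_\rho(A)/A$ has a unique maximizer $A_\rho>\sqrt{1+1/\rho}$. Denote the maximum by $\lambda(\rho)$. Taking the concave envelope in (3),
$$E_0(\rho)\le E_\infty(\rho)\triangleq\sup_P\mathbb E_Pe_\rho(X)=\frac{\mathcal E}{A}e_\rho(A),\qquad A=\max\{A_\rho,\mathcal E/t\}.\tag{4}$$
The value $E_\infty(\rho)$ is attained by an on-off input $P_\rho$. With probability $p=\mathcal E/(tA)\le\min\{\mathcal E,1\}$ it sends $\sqrt A$ times an isotropic matrix with orthonormal rows. Otherwise it sends zero. When $g$ is invariant, $P_\rho$ may be used in (3), because $D_g$ is constant on unitary orbits.

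Finally, (3) and the inequalities of Jensen and Hölder give, for admissible $P$,
$$E_0(\rho)\ge\mathbb E_Pe_\rho(X)-\log\langle h^{1+\rho}\rangle,\qquad h=\mathbb E_P[L_X^s/b_s(X)].\tag{5}$$

# 3 Reliability function of the non-coherent MIMO channel

Define
$$\mu=\min\{\mathsf{SNR},1/l\},\qquad\delta=l\mu=\min\{\mathcal E,1\},\qquad\eta=l\mu^2,\qquad\Lambda=\log(e\mathcal E/\eta).$$
Our main result is the following. It is proved in subsections 3.2 to 3.4.

**Theorem 1** *There are constants $c_1,C_1>0$, depending only on $t$ and $r$, with the following property. If $\mu\Lambda\le c_1$, then*
$$E(R)=E_r(R)\qquad\text{for all }R>R_1\triangleq C_1\eta\Lambda,$$
*and the limit defining $E(R)$ exists at these rates. For $0<R\le R_1$ we have $0\le E(R)-E_r(R)\le2R_1$.*

## 3.1 Discussion of Theorem 1

The theorem covers two regimes.

| Regime | Hypothesis | Threshold $R_1$ |
|---|---|---|
| $l\,\mathsf{SNR}\le1$ | $\mathsf{SNR}\log(e/\mathsf{SNR})\le c_1$ | $C_1\,l\,\mathsf{SNR}^2\log(e/\mathsf{SNR})$ |
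| $l\,\mathsf{SNR}\ge1$ | $\log(el^2\mathsf{SNR})\le c_1l$ | $C_1\,l^{-1}\log(el^2\mathsf{SNR})$ |

It therefore applies to all $l$ at once when the SNR is below a constant. It also applies at any SNR once $l$ is large. The next proposition compares $R_1$ with the classical rates.

**Proposition 1** *(a) If $\mu\le c$ and $R\le c\delta$, the sphere packing exponent $\sup_{\rho\ge0}\{E_0(\rho)-\rho R\}$ is strictly larger than $E_r(R)$.*

*(b) For fixed $l$ there is $c_l>0$ such that, at all sufficiently small SNR, $E(R)>E_r(R)$ for $0<R\le c_l\mathsf{SNR}^2$.*

*Proof:* See Appendix 5. □

By (a), the critical rate is at least $c\delta$, so $R_1$ is an $O(\mu\Lambda)$ fraction of it. By (b), a threshold is necessary, and for fixed $l$ ours is optimal up to the logarithm.

## 3.2 Overlap between inputs

For two inputs $X,X'$, define $K_s$ by
$$\langle L_X^sL_{X'}^{1-s}\rangle=b_s(X)\,b_{1-s}(X')\,[1+K_s(X,X')].$$
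Put $K=K_{1/2}$ and $\omega=\operatorname{tr}SS'$. Both vanish when the row spaces of the inputs are orthogonal.

**Lemma 1** *(a) For $s\in[0,1]$, $\log(1+K_s)\ge s(1-s)\omega$. Also $K\le r\omega(1+K)$.*

*(b) There is $\tau_0\in(0,1/4]$, depending only on $t$ and $r$, such that for $s=\sigma+i\tau$ with $|\sigma-\frac12|,|\tau|\le\tau_0$,*
$$|K_s|\le CK,\qquad1+|K_s|\le(1+K_\sigma)e^{C\omega\tau^2},\qquad|\partial_\sigma\log(1+K_\sigma)|\le C\omega.$$

*(c) For $\sigma\in[0,1]$ and $|\tau|\le1$,*
$$\partial_\sigma^2\log b_\sigma\ge\operatorname{tr}S^2,\qquad|b_{\sigma+i\tau}|\le b_\sigma e^{-\tau^2\operatorname{tr}S^2/4}.$$

*Proof:* See Appendix 1. □

The second lemma says that the minimizer in (3) for $\rho=1$ is nearly constant.

**Lemma 2** *Let $\mu\le c$. There are a set of inputs, called light, and a function $g\ge0$ with $\langle g^2\rangle\le1$, with the following properties. Put $g_0=\langle g\rangle$. Put*
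$$\gamma(X)=\frac{\langle L_X^{1/2}g\rangle}{g_0b(X)}-1$$
*for light $X$, and $\gamma(X)=0$ otherwise. Then:*

*(a) $E_\infty(1)-E_0(1)\le C\eta$ and $g_0\ge1-C\eta$;*

*(b) $|\gamma(X)|\le C\mu\operatorname{tr}S$ for every $X$;*

*(c) $\mathbb E_P\log[g_0b(X)(1+\gamma(X))]\ge-E_0(1)/2$ for every admissible $P$.*

*Proof:* See Appendix 2. □

## 3.3 Codes of rate $R_1$

In this subsection $E_0$ and $E_\infty$ are evaluated at $\rho=1$. We first choose $C_1$ large and then $c_1$ small. Thus $E_\infty-E_0\le R_1$, while $R_1/\delta=C_1\mu\Lambda$ is as small as we wish. The generic constants do not depend on these choices.

**Lemma 3** *Fix a finite input alphabet. Any $M=\lceil e^{NR_1}\rceil$ codewords with a common admissible composition have maximal error probability at least*
$$\exp\{-N(E_0-R_1)-o(N)\}.$$
*The term $o(N)$ is uniform over such codes.*

*Proof:* We may assume that $N$ is large and that the maximal error probability is at most $e^{-N(E_0-R_1)}$. Let $X_{mi}$ be block $i$ of codeword $m$. Write $L_m$ and $b_s(m)$ for the products of $L_{X_{mi}}$ and $b_s(X_{mi})$ over $i$. The quantities
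$$d=-2\log b_{1/2}(m)\le NE_\infty,\qquad v=\sum_i\operatorname{tr}S_{mi}^2$$
do not depend on $m$. For $m\ne n$ put
$$J_{mn}=\langle\min(L_m,L_n)\rangle,\qquad B_s=\langle L_m^sL_n^{1-s}\rangle,\qquad\Omega=\sum_i\operatorname{tr}S_{mi}S_{ni}\le v.$$
Note that $J_{mn}$ is at most twice the maximal error probability.

**Step 1: all pairs are nearly orthogonal.** Let $s^*\in(0,1)$ minimize $B_s$. Under the law with density $L_m^{s^*}L_n^{1-s^*}/B_{s^*}$, the variable $\xi=\log(L_m/L_n)$ has mean zero and variance $O(N)$. By Jensen's inequality,
$$J_{mn}\ge B_{s^*}\,\mathbb Ee^{-|\xi|}\ge B_{s^*}e^{-O(\sqrt N)}.\tag{6}$$
Parts (a) and (c) of Lemma 1 give, for $s\in[0,1]$,
$$\log B_s\ge-d+v(s-\tfrac12)^2+s(1-s)\Omega\ge-d+\Omega/4.\tag{7}$$
Comparing with the assumed error probability, we obtain $\Omega\le9NR_1$ and $d\ge N(E_\infty-3R_1)$. Since $E_\infty\ge c\delta$, also $d\ge\frac34NE_\infty$.

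For all $A\ge0$,
$$e_1(A)\le E_\infty\Big[\frac A{2\mathcal E}+\frac C\delta\Big(\frac A{1+A}\Big)^2\Big].\tag{8}$$
If $\mathcal E\le1$, this holds because $E_\infty/\mathcal E$ is constant and $e_1(A)$ is $O(A^2)$ at zero and $o(A)$ at infinity. If $\mathcal E\ge1$, then $E_\infty\ge c\log(e\mathcal E)$. Use $e_1(A)\le CA^2$ for $A\le1$, and $e_1(A)\le r\log(1+C\mathcal E)+rA/(C\mathcal E)$ for $A\ge1$.

Summing (8) over the eigenvalues in a codeword gives $v\ge cN\delta$. Hence $\Omega/v$ is as small as we wish.

For $|\sigma-\frac12|\le\tau_0$, Lemma 1 gives
$$\log B_\sigma\ge\log B_{1/2}+v(\sigma-\tfrac12)^2-C\Omega|\sigma-\tfrac12|.$$
Since $\log B_s$ is convex, we conclude that
$$|s^*-\tfrac12|\le\tau_0,\qquad B_{1/2}\le e^{C\Omega}B_{s^*}\le e^{-NE_0+CNR_1}.\tag{9}$$

**Step 2: triples are negligible.** Take three inputs with matrices $S_1,S_2,S_3$. Let $G_1=I-(S_2+S_3)/2$, define $G_2,G_3$ cyclically, and let $\bar G$ be their mean. On $0\prec G\preceq I$, the second derivative of $\log\det G$ in a Hermitian direction $\Delta$ is at most $-\|\Delta\|^2$. Therefore
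$$\log\det\bar G-\frac13\sum_j\log\det G_j\ge\frac16\sum_j\|G_j-\bar G\|^2\ge\frac1{48}\|S_1-S_2\|^2.$$
Apply this to each block of three distinct codewords $m,n,q$. The squared norms on the right sum to $2v-2\Omega\ge v$. By (2), $\langle(L_mL_nL_q)^{1/3}\rangle$ is at most $e^{-v/48}$ times the geometric mean of the three values of $B_{1/2}$. With (9),
$$\langle\min(L_m,L_n,L_q)\rangle\le e^{-NE_0+CNR_1-v/48}\le M^{-3}e^{-NE_0}.$$
The average error probability $\bar P$ under maximum likelihood decoding satisfies $M\bar P=\langle\sum_mL_m-\max_mL_m\rangle$. Bonferroni's inequality now gives
$$M\bar P\ge\sum_{m<n}J_{mn}-e^{-NE_0}.\tag{10}$$

**Step 3: a positive definite kernel below $J_{mn}$.** Let $k=\lceil C_0N\eta\rceil$, where $C_0$ depends only on $t,r$ and is fixed in Step 5. Put $\phi_{X,s}=L_X^s/b_s(X)-1$ for light $X$, and $\phi_{X,s}=0$ otherwise. Define
$$f_{m,s}=b_s(m)\sum_{|\mathcal I|\le k}\ \prod_{i\in\mathcal I}\phi_{X_{mi},s}(Y_i),$$
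where $\mathcal I$ ranges over sets of blocks. Terms with different $\mathcal I$ are orthogonal. On the line $\operatorname{Re}s=\frac12$ we have $\bar s=1-s$, so $\langle f_{m,s}\overline{f_{n,s}}\rangle$ equals
$$\Psi_s(m,n)\triangleq b_s(m)b_{1-s}(n)\sum_{|\mathcal I|\le k}\ \prod_{i\in\mathcal I}\tilde K_s(X_{mi},X_{ni}).$$
Here $\tilde K_s=K_s$ if both inputs are light, and $\tilde K_s=0$ otherwise. The function $\Psi_s$ is analytic in $s$. Set
$$F(m,n)=\int_{-\tau_0}^{\tau_0}\Psi_{1/2+i\tau}(m,n)\,d\tau.$$

Let $m\ne n$, and bound the sum over $\mathcal I$ by $\prod_i(1+|K_s|)$. On the square of Lemma 1(b),
$$|\Psi_{\sigma+i\tau}(m,n)|\le B_\sigma e^{-\tau^2(v/2-C\Omega)}\le B_\sigma e^{-\tau^2v/4}.$$
Move the contour to $\operatorname{Re}s=s^*$, adding two horizontal segments. On the vertical segment the integrand is at most $B_{s^*}$ in modulus. On the horizontal segments, convexity and (9) bound it by $B_{s^*}e^{C\Omega-\tau_0^2v/4}\le B_{s^*}$. The contour has length at most one. By (6),
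$$|F(m,n)|\le B_{s^*}\le e^{o(N)}J_{mn}.\tag{11}$$

**Step 4: the diagonal is small.** We have $K(X,X)=b(X)^{-2}-1\le(1+\|X\|^2)^{rt}-1$. Put $\zeta=\eta/\mathcal E\le1$ and $z=\zeta^{rt}$. Then $zK(X,X)\le(1+\zeta\|X\|^2)^{rt}-1$, and so
$$1+z|K_s(X,X)|\le e^{C\zeta\|X\|^2}.$$
The energy constraint gives
$$F(m,m)\le e^{-d}z^{-k}e^{C\zeta N\mathcal E}\le e^{-d+CN\eta\Lambda}.\tag{12}$$

**Step 5: the total is large.** Put $\gamma_s(X)=\langle\phi_{X,s}g\rangle/g_0$, so that $\gamma_{1/2}=\gamma$. The number
$$u_s\triangleq\langle f_{m,s}\,g^{\otimes N}\rangle=b_s(m)g_0^N\sum_{|\mathcal I|\le k}\ \prod_{i\in\mathcal I}\gamma_s(X_{mi})$$
does not depend on $m$. For $\operatorname{Re}s=\frac12$, the Cauchy–Schwarz inequality gives
$$\sum_{m,n}\Psi_s(m,n)=\Big\langle\Big|\sum_mf_{m,s}\Big|^2\Big\rangle\ge M^2|u_s|^2.\tag{13}$$

Let $|\operatorname{Im}s|\le N^{-2}$. Since the alphabet is finite, $\gamma_s=\gamma+O(N^{-2})$. Also $\sum_i\operatorname{tr}S_{mi}\le Nt\delta$. By Lemma 2(b), each $|\gamma_s|$ is at most $\frac12$, and
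$$\Gamma\triangleq\sum_i|\gamma_s(X_{mi})|\le CN\eta.$$
Choose $C_0$ so that $\Gamma\le k/10$. The terms with $|\mathcal I|>k$ then have total modulus at most $e^{-k+e\Gamma}$. The full product $\prod_i(1+\gamma_s(X_{mi}))$ has modulus at least $e^{-2\Gamma}$. The truncation is therefore negligible, and $|u_s|=(1+o(1))u$, where
$$u=\prod_ig_0\,b(X_{mi})(1+\gamma(X_{mi})).$$
Lemma 2(c) gives $u^2\ge e^{-NE_0}$. Parts (a) and (b) give $u^2\ge e^{-d-CN\eta}$.

Integrating (13), we get $\sum_{m,n}F(m,n)\ge N^{-2}M^2u^2$. By (12), the diagonal contributes at most $Mu^2e^{CN\eta\Lambda}$. This is negligible once $C_1>C$. Hence, by (11),
$$\sum_{m<n}J_{mn}\ge M^2e^{-NE_0-o(N)}.$$
Substitution in (10) completes the proof. □

## 3.4 Proof of Theorem 1

Only the upper bound on $E(R)$ needs proof. Fix $\epsilon>0$.

**Reduction to a finite alphabet.** Choose $a_0$ so that $rt\log(1+a)\le\epsilon a/(2\mathcal E)$ for $a>a_0$. Replace each input of energy above $a_0$ by $\hat X=0$. Round the entries of every other input toward zero on a grid. Let $\Sigma=I+X^\dagger X$ and $\Sigma'=(1-\epsilon')(I+\hat X^\dagger\hat X)$, with $\epsilon'>0$ small.

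If the grid is fine enough, then $\Sigma'\preceq\Sigma$. The output density with row covariance $\Sigma$ is then at least $(\det\Sigma'/\det\Sigma)^r$ times the density with row covariance $\Sigma'$. For small $\epsilon'$ and a fine grid, the product of these factors over any codeword is at least $e^{-\epsilon N}$.

A receiver for the rounded code can scale its observation by $\sqrt{1-\epsilon'}$ and apply the original decoder. Its error probability is at most $e^{\epsilon N}$ times the original one. It thus suffices to treat a fixed finite alphabet.

Discard the worse half of the code and keep the most frequent composition. This leaves $e^{NR-o(N)}$ codewords, whose maximal error probability is at most twice the original average. Along a subsequence, the compositions converge to an admissible $P$.

Inequalities (6) and (7) hold for any two distinct codewords of equal composition. They give $E(R)\le E_\infty(1)\le E_0(1)+R_1$ for every $R>0$. This proves the claim for $R\le R_1$. From now on $R>R_1$.

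**List decoding bound.** The expression in (1) is convex in $V$ and affine in $\rho$. By the minimax theorem,
$$\inf_V\{D(V\|Q|P)+(I(P,V)-R)^+\}\le E_r(R).$$
Choose $V$ and an output law $\nu$ such that $D=D(V\|Q|P)$ and $I=D(V\|\nu|P)$ satisfy
$$D+(I-R)^+\le E_r(R)+\epsilon.$$
We may take $V_X=Q_X$ outside the support of $P$, and give every $V_X$ a small weight in $\nu$. All the divergences are then finite.

Consider codewords of length $n$ whose common composition tends to $P$. Suppose that a decoder lists at most a fraction $e^{-n(I+\epsilon)}$ of them. We use the change of measure of [4]. Let $V_m$ and $Q_m$ be the two output laws of codeword $m$. By the law of large numbers, the event
$$\{dV_m/d\nu^{\otimes n}\le e^{n(I+\epsilon/2)},\quad dV_m/dQ_m\le e^{n(D+\epsilon)}\}$$
has $V_m$-probability tending to one. Averaged over $m$, its intersection with the event that $m$ is listed has probability at most $e^{-n\epsilon/2}$. For large $n$, on the true channel,
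$$\Pr(\text{the message is not listed})\ge\tfrac12e^{-n(D+\epsilon)}.\tag{14}$$
If $R\ge I+2\epsilon$, take $n=N$ and lists of size one. The exponent is then at most $E_r(R)+2\epsilon$.

**Combining the two bounds.** Otherwise define $\theta\in(0,1)$ by
$$\theta(I+2\epsilon)+(1-\theta)R_1=R.$$
Split the composition into parts of lengths $n=\theta N+O(1)$ and $N-n$, both converging to $P$. In the second part, round the counts down for symbols of energy above $\mathcal E$ and up for the others. That part is then admissible.

A random division of the positions gives a codeword these two compositions with probability $N^{-O(1)}$. Some division therefore works for $e^{NR-o(N)}$ codewords, and we keep these.

Let $\pi_N$ be the lower bound of Lemma 3 at length $N-n$. Given the output of the first part, list the messages whose conditional error probability is below $\pi_N$. By Lemma 3, fewer than $\lceil e^{(N-n)R_1}\rceil$ messages are listed. Thus (14) applies, and the error probability is at least $\frac12\pi_Ne^{-n(D+\epsilon)}$. The exponent is at most
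$$\begin{aligned}\theta(D+\epsilon)+(1-\theta)(E_0(1)-R_1)&=\theta(D+I+3\epsilon-R)+(1-\theta)(E_0(1)-R)\\&\le E_r(R)+4\epsilon.\end{aligned}$$
Letting $\epsilon\to0$ completes the proof of Theorem 1. □

# 4 Dependence on coherence length, antennas and SNR

## 4.1 Long coherence blocks

For large $l$, the explicit upper bound (4) is nearly attained.

**Theorem 2** *If $l\ge C$, then for every SNR and every $R\ge0$,*
$$0\le\sup_{0<\rho\le1}\{E_\infty(\rho)-\rho R\}-E_r(R)\le C\Big(\mu+\sqrt{\mu R}+\frac Rl\Big).$$

*Proof:* See Appendix 3. □

**Corollary 1** *Let $\mathcal E=l\,\mathsf{SNR}\to\infty$ with the SNR bounded, and let $0<R=o(\mathcal E)$. Then*
$$E(R)=rt\log\frac{\mathcal E}t+\max_{0<\rho\le1}\Big\{rt(1+\rho)\log\frac\rho{1+\rho}-\rho R\Big\}+o(1).$$
*In particular,*
$$E(R)=\begin{cases}rt\log\dfrac{l\,\mathsf{SNR}}{4t}-R+o(1),&R\le rt(1-\log2),\\[2mm]rt\log\dfrac{rl\,\mathsf{SNR}}{eR}+o(1),&R\to\infty.\end{cases}$$

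*Proof:* The errors in Theorems 1 and 2 tend to zero. Let $B\to\infty$ slowly enough that $B(1+R)/\mathcal E\to0$. For $\rho\ge B/\mathcal E$ and $A=\mathcal E/t$ we have $Ae_\rho'(A)\le2r\le e_\rho(A)$, so $A\ge A_\rho$. Hence
$$E_\infty(\rho)=rt\log A+rt(1+\rho)\log\frac\rho{1+\rho}+O(1/B).$$
Both $E_\infty(\rho)$ and the main term increase with $\rho$. Omitting smaller $\rho$ therefore changes either supremum by at most $BR/\mathcal E$. The two special cases follow by maximizing a concave function. □

At every fixed SNR and fixed $R$, the error factor per block, $e^{-E(R)}$, thus falls as $l^{-rt}$. In this sense the diversity conjecture of [1] holds for optimal codes. For $1\ll R\ll\mathcal E$, the same factor has the order of the outage probability $\Pr(\mathcal E\|\mathbf H\|^2/t<R)$.

The corollary also corrects a constant. At low rates, Theorem 4 of [1] gives the exponent $rt\log(\mathcal E/2t)-R+o(1)$, where $\mathcal E$ is the energy of a block used for transmission. The lower bound in that theorem depends on the conjecture about worst case noise. The stated value exceeds the reliability function by $rt\log2$, so no code attains it. At these rates the lack of channel knowledge costs 3 dB relative to that formula, however long the coherence block is.

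## 4.2 Short coherence blocks

Now fix $l$, and let $\mathsf{SNR}\to0$ at rate $R=x\mathcal E$ with $0<x<r$. Kennedy's infinite bandwidth exponent is
$$E_K(x)=\max_{0\le\rho\le1}\{\lambda(\rho)-\rho x\},\qquad\lambda(0)=0.$$
Since $\lambda(\rho)/\rho\to r$ as $\rho\to0$, the maximizers form a compact subset $\mathcal M_x$ of $(0,1]$. Define
$$\alpha_\rho=\rho+\frac{1+\rho}{A_\rho},\qquad\alpha(x)=\max_{\rho\in\mathcal M_x}\min\{1,\alpha_\rho\}.$$

**Theorem 3** *For fixed $l,t,r$ and $x\in(0,r)$,*
$$E(x\mathcal E)=\mathcal E\,E_K(x)-\mathsf{SNR}^{1+\alpha(x)+o(1)}.$$
*Moreover, $\alpha(x)=1$ for all sufficiently small $x$, and $\alpha(x)\to0$ as $x\to r$.*

*Proof:* See Appendix 4. □

At low rates the correction is essentially quadratic in the SNR. Near capacity it is almost linear, in keeping with the slow convergence of non-coherent capacity [16, 21]. Neither $t$ nor $l$ affects the leading term or the order of the correction. By (4), additional transmit antennas raise $E_\infty(\rho)$ only when the energy per block exceeds $A_\rho$.

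# 5 Conclusions

For non-coherent MIMO channels with low SNR or long coherence blocks, random coding gives the exact reliability function far below the critical rate. The exponent shows diversity order $rt$ at every SNR when blocks are long. When they are short, the speed of convergence to the wideband limit depends on the rate.

The exact value of $E(R)$ below $R_1$ remains open. We have not optimized the constants in Theorem 1, and we do not know whether its threshold has the best dependence on $l$.

# Appendix 1

**Proof of Lemma 1.** Put $Z_s=sS(I-sS)^{-1}$, and define $Z'_s$ in the same way from $S'$. The identity
$$I-sS-(1-s)S'=(I-sS)(I-Z_sZ'_{1-s})(I-(1-s)S')$$
and (2) give $1+K_s=\det(I-Z_sZ'_{1-s})^{-r}$.

*(a)* For real $s$, the eigenvalues $z_j$ of $Z_sZ'_{1-s}$ lie in $[0,1)$. Since $Z_s\succeq sS$, we get $\log(1+K_s)\ge\sum z_j\ge s(1-s)\omega$. At $s=\frac12$ we have $Z_{1/2}\preceq S$, so
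$$\frac K{1+K}=1-\prod(1-z_j)^r\le r\omega.$$

*(b)* We first show that $|K_s|\le CK$ on the disc $|s-\frac12|\le\frac14$. Write $Z_s=S^{1/2}T_sS^{1/2}$, where $T_s=s(I-sS)^{-1}$ has operator norm at most 3. With $G=S^{1/2}S'^{1/2}$, the eigenvalues $z_j$ are those of $T_sGT'_{1-s}G^\dagger$. Hence $\sum|z_j|\le9\|G\|^2=9\omega$. If $\omega\le1/18$, this gives $|K_s|\le C\omega\le CK$.

If $\omega>1/18$, then $K\ge1/72$. Restrict all matrices to the span of the ranges of $S$ and $S'$, which has dimension at most $2t$. There the Hermitian part of $I-sS-(1-s)S'$ dominates $\frac12(I-\frac12(S+S'))$. A matrix with positive definite Hermitian part has determinant at least as large in modulus as that part. The determinants of $I-sS$ and $I-(1-s)S'$ lie between $c$ and $C$ in modulus. Thus $|1+K_s|\le C(1+K)\le CK$.

If $K=0$, there is nothing more to prove. Otherwise, Cauchy's estimates show that $\log(K_s/K)$ is analytic on a smaller disc, with first two derivatives bounded by $C$. It is real on the real axis. Hence
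$$|K_{\sigma+i\tau}|\le K_\sigma(1+C\tau^2),\qquad|\partial_\sigma K_\sigma|\le CK_\sigma.$$
The claims follow because $K_\sigma/(1+K_\sigma)\le CK/(1+K)\le C\omega$.

*(c)* Let $y_j\in[0,1)$ be the eigenvalues of $S$. By (2),
$$\partial_\sigma^2\log b_\sigma=r\sum_j\frac{y_j^2}{(1-\sigma y_j)^2},\qquad\frac{|b_{\sigma+i\tau}|}{b_\sigma}\le\prod_j(1+\tau^2y_j^2)^{-1/2}.$$
Both claims follow. □

# Appendix 2

We use the complex Wilks distribution. Let $Y$ be a fixed $n\times l$ matrix of rank $n$, and let $\Pi$ be an isotropic projection of rank $t$. Put
$$T=\frac{\det YY^\dagger}{\det Y(I-\Pi)Y^\dagger}.$$
Then $1/T$ is a product of independent $\mathrm{Beta}(l-t-j,t)$ variables, $0\le j<n$. For $0\le\theta<l-n-t$,
$$\mathbb ET^\theta=\prod_{j=0}^{n-1}\prod_{i=1}^t\frac{l-j-i}{l-j-i-\theta}\le\Big(1-\frac\theta{l-n-t}\Big)^{-nt}.\tag{15}$$

**Proof of Lemma 2.** Let $l_0=4(r+t)$. If $l\ge l_0$, call every input light. If $l<l_0$, call $X$ light when $\|X\|^2\le a_1$. Here $a_1\ge tA_1$ is a constant such that
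$$rt\log(1+a)+1\le\tfrac12e_1(1)(a-1)\qquad\text{for }a>a_1.\tag{16}$$
In the second case $\mathcal E\le l_0\mu$ is small. In both cases $P_1$ is supported on light inputs.

For light $X,X'$ and a Haar unitary matrix $U$,
$$\mathbb EK(X,X'U)\le\frac Cl\operatorname{tr}S\,\operatorname{tr}S'.\tag{17}$$
To see this, start from $K\le r\omega(1+K)$. If $l<l_0$, use $1+K\le1/(b(X)b(X'))\le C$. If $l\ge l_0$, dominate $Z_{1/2}$ and $Z'_{1/2}$ by projections of rank $t$. This gives $1+K\le T^r$ with $n=t$, so $\mathbb E(1+K)^2\le C$ by (15). An isotropic unit vector has $\mathbb E|u_1|^4\le2/l^2$. Minkowski's inequality therefore gives $\mathbb E\omega^2\le2(\operatorname{tr}S\operatorname{tr}S'/l)^2$. Now (17) follows from the Cauchy–Schwarz inequality.

Let $g$ be an invariant minimizer in (3) for $\rho=1$. Write $|f|_2=\langle f^2\rangle^{1/2}$ and $h=\mathbb E_{P_1}[L_X^{1/2}/b(X)]$. Then $\langle h\rangle=1$. By (17), $|h-1|_2^2\le C\delta^2/l=C\eta$. Using $P_1$ in (3), Jensen's inequality gives
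$$0\le E_\infty(1)-E_0(1)\le2\log\langle hg\rangle\le\log\langle h^2\rangle\le C\eta.$$
In particular,
$$1\le\langle hg\rangle\le g_0+|h-1|_2\,|g-g_0|_2.$$
Since $|g-g_0|_2^2\le2(1-g_0)$, we get $|g-g_0|_2\le2|h-1|_2\le C\sqrt\eta$ and $1-g_0\le C\eta$. This proves (a).

For light $X$, put $h_X=\mathbb E_UL_{XU}^{1/2}/b(X)$. By invariance and (17),
$$g_0|\gamma(X)|=|\langle(h_X-1)(g-g_0)\rangle|\le C\sqrt{\eta/l}\,\operatorname{tr}S=C\mu\operatorname{tr}S.$$
This proves (b).

If all inputs are light, (c) is (3). Suppose $l<l_0$. The supremum of $\mathbb E_PD_g$ is a concave, nondecreasing function of the energy budget. Its supporting line at $\mathcal E$ has a slope $\beta\ge0$, and
$$D_g(X)\le E_0(1)+\beta(\|X\|^2-\mathcal E)\qquad\text{for all }X.\tag{18}$$
For an input of rank one and unit energy, $D_g(X)\ge e_1(1)-C\mu$. Since $E_0(1)\le C\mu$, it follows that $\beta\ge e_1(1)/2$.

If $X$ is not light, (16) now shows that $-2\log(g_0b(X))$ is at most the right side of (18). So that bound holds for $-2\log[g_0b(X)(1+\gamma(X))]$ at every $X$. Averaging over $P$ gives (c). □

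# Appendix 3

**Proof of Theorem 2.** We show that
$$E_0(\rho)\ge E_\infty(\rho)-C\mu/\rho\qquad\text{for }C/l\le\rho\le2.\tag{19}$$
Let $X$ have the nonzero part of the law $P_\rho$, so that $X^\dagger X=A\Pi$ with $A\ge1$. Put
$$s=\frac1{1+\rho},\qquad l'=l-r-t,\qquad\theta=\frac{sAl'}{1+A},\qquad q=\rho\theta.$$
Note that $q\ge c\rho l$. Let $T$ be the statistic of Appendix 2 with $n=r$. Hölder's inequality and (15) give
$$\big\langle(\mathbb E_XL_X^s)^{1+\rho}\big\rangle\le\Big(1-\frac{sA}{1+A}\Big)^{-\rho rt}\,\mathbb E_{X,\mathbf Y}T^{-q},\tag{20}$$
where $\mathbf Y$ on the right is the channel output.

Under the channel law,
$$T=\det\big(I+(1+A)\mathbf B^{-1}\mathbf G\mathbf G^\dagger\big).$$
Here $\mathbf G$ is a standard $r\times t$ Gaussian matrix, and $\mathbf B$ is an independent $r\times r$ Wishart matrix with $l-t$ degrees of freedom. Let $\mathbf B'$ be another independent Wishart matrix, with $q$ degrees of freedom. Express $T^{-q}$ through the Laplace transform of $\mathbf B'$ and integrate over $\mathbf G$. This gives
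$$\mathbb ET^{-q}=\mathbb E\det(I+\rho sA\,\mathbf M)^{-t},\qquad\mathbf M=\frac{l'}q\,\mathbf B^{-1/2}\mathbf B'\mathbf B^{-1/2}.$$
Apply $1+ay\ge(1+a)y^{a/(1+a)}$ to each eigenvalue of $\mathbf M$, with $a=\rho sA$. Bartlett's decomposition gives
$$\mathbb E\det\mathbf M^{-t}\le\Big(\frac l{l'}\cdot\frac q{q-r-t}\Big)^{rt}\le e^{C/(\rho l)}.$$
By Jensen's inequality, $\mathbb ET^{-q}\le(1+\rho sA)^{-rt}e^{C/(\rho l)}$. The right side of (20) is therefore at most $\exp\{-te_\rho(A)+C/(\rho l)\}$.

For the invariant minimizer in (3), the inequalities of Jensen and Hölder now give $\mathbb E_XD_g(X)\ge te_\rho(A)-C/(\rho l)$. Also $D_g(0)\ge0$. Mixing with weights $p\le\delta$ and $1-p$ proves (19).

Since $E_\infty$ increases with $\rho$, restricting the supremum to $\rho\ge\rho_0$ costs at most $\rho_0R$. Taking $\rho_0=\min\{1,\max\{C/l,\sqrt{\mu/R}\}\}$ proves the upper bound in the theorem. The lower bound is (4). □

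# Appendix 4

**Proof of Theorem 3.** Constants here may depend on $l$, $x$ and the auxiliary parameters. For small SNR, Theorem 1 gives $E(x\mathcal E)=E_r(x\mathcal E)$.

*Lower bound on the exponent.* Fix $\rho\in\mathcal M_x$. Send a fixed rank one input $X$ of energy $A_\rho$ with probability $p=\mathcal E/A_\rho$, and zero otherwise. In (5), $h=1+p(\ell-1)$ with $\ell=L_X^s/b_s(X)$. The moment $\langle\ell^q\rangle$ is finite for $q<1+\alpha_\rho$. For $1+\rho\le q\le2$ and $y\ge-1$,
$$(1+y)^{1+\rho}\le1+(1+\rho)y+C|y|^q.$$
Hence $E_0(\rho)\ge\lambda(\rho)\mathcal E-C\mathcal E^q$, with $q$ arbitrarily close to $1+\min\{1,\alpha_\rho\}$.

*Upper bound on the exponent.* Outside any neighborhood of $\mathcal M_x$, the bound $E_0(\rho)\le\lambda(\rho)\mathcal E$ already gives a loss of order $\mathcal E$. It remains to treat $\rho$ in a compact subset of $(0,1]$. The estimates below are uniform there.

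In (3), take $g$ proportional to $1+\theta\,1\{\|Y\|^2>T\}$, where $0<\theta\le1$. Let $\pi_X$ be the probability that $\|Y\|^2>T$ under the density $L_X^s/b_s(X)$. This law has row covariance $(I-sS)^{-1}\succeq I$, so $\pi_X\ge\pi_0$. Expanding the normalizing constant of $g$,
$$D_g(X)\le e_\rho(X)-\tfrac\theta2(\pi_X-\pi_0)+C\theta^2\pi_0.\tag{21}$$

Fix a small $\epsilon>0$. Let $\mathcal N$ be the set of inputs for which $X^\dagger X$ has an eigenvalue within $\epsilon$ of $A_\rho$. Outside that window, $e_\rho(A)\le(\lambda(\rho)-c)A$. Every admissible $P$ therefore satisfies
$$\mathbb E_Pe_\rho(X)\le(\lambda(\rho)-c)\mathcal E\qquad\text{or}\qquad P(\mathcal N)\ge c\mathcal E.$$

First take $T=1$. Then $\pi_X-\pi_0\ge c$ on $\mathcal N$. With $\theta$ a small multiple of $\mathcal E$, (21) gives $E_0(\rho)\le\lambda(\rho)\mathcal E-c\mathcal E^2$.

Next put $\alpha'=\rho+(1+\rho)/(A_\rho-\epsilon)$, and take $\theta=1$ and $T=(1+\epsilon)(1+\alpha')\log(1/\mathcal E)$. On $\mathcal N$, the matrix $(I-sS)^{-1}$ has an eigenvalue at least $1+1/\alpha'$. Hence
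$$\pi_X\ge\mathcal E^{(1+\epsilon)\alpha'},\qquad\pi_0\le CT^{rl}e^{-T}=o\big(\mathcal E^{1+(1+\epsilon)\alpha'}\big).$$
So $E_0(\rho)\le\lambda(\rho)\mathcal E-c\mathcal E^{1+(1+\epsilon)\alpha'}$. Let $\epsilon\to0$ and shrink the neighborhood of $\mathcal M_x$. This proves the expansion.

Since $\lambda$ is strictly increasing, the maximizers tend to one as $x\to0$, and $\alpha_1>1$. Since $\lambda(\rho)<r\rho$ for $\rho>0$, they tend to zero as $x\to r$. Finally, $\alpha_\rho\le\rho+\sqrt{\rho(1+\rho)}$. This proves the last two claims. □

# Appendix 5

**Proof of Proposition 1.** *(a)* Expanding in $y=A/(1+A)$ gives $e_2(A)-e_1(A)\ge ry^2/12$. Evaluating at $P_1$, we get $E_\infty(2)\ge E_\infty(1)+c\delta$.

For large $l$, (19) gives $E_0(2)\ge E_\infty(2)-C\delta/l$. For bounded $l$, use (5) with a single pulse of energy $A_2$. Then $\langle h^3\rangle\le1+C\delta^2$, so $E_0(2)\ge E_\infty(2)-C\delta^2$.

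In both cases $E_0(2)\ge E_\infty(1)+c\delta$ when $\mu$ is small. Since $E_r(R)\le E_\infty(1)$, the claim follows.

*(b)* Let $X^\circ$ be isotropic of rank one and energy $A_1$. Put $p=\mathcal E/A_1$ and $a=A_1/(2+A_1)$. With $u$ an isotropic unit vector, define
$$\kappa(X)=\mathbb EK(X,X^\circ)=\mathbb E(1-a\,u^\dagger Z_{1/2}u)^{-r}-1.$$
This function is bounded. Write $\kappa(A)$ for its value at a rank one input of energy $A$. A convex function vanishing at zero is superadditive, so $\kappa(X)\ge\sum_j\kappa(A_j)$.

In (3), take $g$ proportional to $1-p+p\,\mathbb E[L_{X^\circ}^{1/2}/b(X^\circ)]$. Then
$$D_g(X)=e_1(X)-2\log(1+p\kappa(X))+\log(1+p^2\kappa(A_1)).$$
It follows that
$$\begin{aligned}E_r(R)\le E_0(1)&\le p^2\kappa(A_1)+\mathcal E\max_{A>0}\frac{e_1(A)-(2-o(1))p\kappa(A)}A\\&=\lambda(1)\mathcal E-(1-o(1))p^2\kappa(A_1),\end{aligned}$$
because the maximizer tends to $A_1$.

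Now draw each codeword by placing $\lfloor pN\rfloor$ independent copies of $X^\circ$ in random blocks. This law is at most a polynomial in $N$ times the independent on-off law. Gallager's expurgation argument [2, Section 5.7] gives a code of size $M$ with error probability at most $(4M\,\mathbb E\sqrt{B_{1/2}})^2$. Therefore
$$E(R)\ge\lambda(1)\mathcal E-2p^2\,\mathbb E\big[\sqrt{1+K}-1\big]-2R,$$
where $K$ is evaluated at two independent copies of $X^\circ$. Since $2\mathbb E[\sqrt{1+K}-1]<\mathbb EK=\kappa(A_1)$, the claim follows. □
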